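\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{setup}{Setup}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}
\newtheorem{chunk}[thm]{\hspace*{-1.065ex}\bf}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\lt}{\otimes^{\mathbf L}}
\newcommand{\Dsg}{\mathsf{D}_{\mathrm{sg}}}
\DeclareMathOperator{\md}{\mathsf{mod}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\cod}{codim}
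\DeclareMathOperator{\coker}{coker}
\newcommand{\tTor}{\widehat{\Tor}}

\begin{document}

\title[Tensor products and the depth of their factors]{Maximal Cohen-Macaulay tensor products\\ and the depth of their factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Celikbas and Sadeghi conjectured that, over a local complete intersection domain $R$ with an isolated singularity, $M\otimes_RN$ can be maximal Cohen-Macaulay only if $M$ or $N$ is. When $\dim(R)>\cod(R)$ they proved that either both factors are maximal Cohen-Macaulay or neither is. We prove that both are, and we extend this to $\dim(R)=\cod(R)$ in the unramified case. The proof rests on a sharp criterion for the vanishing of Tor which involves the depth of $M\otimes_RN$ but not the depth of $M$ or $N$. We also show that the conjecture is false in general: in dimensions one, two and three, the tensor product of two modules of depth zero can be maximal Cohen-Macaulay.
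\end{abstract}

\maketitle

\section{Introduction}

All rings in this paper are commutative and Noetherian. The maximal ideal and the residue field of the local ring at hand are written $\fm$ and $k$, the category of finitely generated $R$-modules is $\md R$, and $\ell$ denotes length. A module $M$ satisfies $(S_n)$ if $\depth(M_\fp)\geq\min\{n,\Ht\fp\}$ for every prime $\fp$, where $\depth(0)=\infty$. Other terminology follows \cite{BH}.

Auslander \cite{Au} and Lichtenbaum \cite{Li} showed that two nonzero modules over a regular local ring are torsion-free, and have no higher Tor, as soon as their tensor product is torsion-free. Huneke and Wiegand \cite{HW} found the analogue for reflexive tensor products over hypersurface domains. In higher codimension the following has been asked.

\begin{ques}\label{q}
Let $R$ be a local complete intersection domain of codimension $c$, and let $M,N\in\md R$ be nonzero. Suppose $M\otimes_RN$ satisfies $(S_{c+1})$.
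\begin{enumerate}[\rm(i)]
\item Does one of $M$ and $N$ satisfy $(S_{c+1})$?
\item Is $\Tor_i^R(M,N)=0$ for all $i\geq1$?
\end{enumerate}
\end{ques}

Part (i) is \cite[1.1]{CS}. Part (ii) goes back to Huneke, Jorgensen and Wiegand \cite{HJW}; it is surveyed in \cite{CW} and is listed as open in the recent paper \cite[\S4]{ACS}. Celikbas and Sadeghi singled out the following special case of (i).

\begin{conj}[{\cite[1.2 and 1.3]{CS}}]\label{conj}
Let $R$ be a local complete intersection domain with an isolated singularity, and let $M,N\in\md R$. If $M\otimes_RN$ is maximal Cohen-Macaulay, then so is at least one of $M$ and $N$. In particular, in dimension one, a torsion-free tensor product has a torsion-free factor.
\end{conj}

They proved that, if $\dim(R)>\cod(R)$, then under these hypotheses $M$ is maximal Cohen-Macaulay if and only if $N$ is \cite[1.4]{CS}. This leaves open the possibility that neither is. The other results in arbitrary codimension that we know of also assume that the factors have large depth. Dao \cite[7.6]{Da1} and Matsui \cite[\S3]{Ma} answer \ref{q}(ii) when the higher Tor modules vanish in codimension $c$ and both modules satisfy $(S_c)$. Asgharzadeh, Celikbas and Sadeghi \cite[1.3]{ACS} assume a lower bound on $\depth(M_\fp)+\depth(N_\fp)$. Our first theorem assumes nothing about the factors.

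\begin{thm}\label{A}
Let $R$ be a local complete intersection domain of codimension $c$ with an isolated singularity. Assume one of the following:
\begin{enumerate}[\rm(a)]
\item $\dim(R)>c$.
\item $\dim(R)=c$, and $R$ is the quotient of an equi-characteristic or unramified regular local ring by a regular sequence of length $c$.
\end{enumerate}
If $M,N\in\md R$ are nonzero and $M\otimes_RN$ is maximal Cohen-Macaulay, then both $M$ and $N$ are maximal Cohen-Macaulay, and $\Tor_i^R(M,N)=0$ for all $i\geq1$.
\end{thm}

Our second theorem shows that some bound on the codimension is needed.

\begin{thm}\label{B}
In each of the following cases there are a $d$-dimensional local complete intersection domain $R$ with an isolated singularity and nonzero $M,N\in\md R$ such that $M\otimes_RN$ is maximal Cohen-Macaulay and the stated properties hold.
\begin{enumerate}[\rm(a)]
\item For $d=1,2,3$: both $M$ and $N$ have depth zero.
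\item For every $d\geq1$: both $M$ and $N$ are maximal Cohen-Macaulay, and $\Tor_1^R(M,N)\neq0$.
\end{enumerate}
\end{thm}

Thus Conjecture \ref{conj} is false, already in dimension one. Adjoining variables to the examples in (a) shows that Question \ref{q}(i) has a negative answer in every positive dimension, and (b) does the same for Question \ref{q}(ii). We also obtain modules that are not Tor-rigid over a one-dimensional complete intersection domain (see \ref{nonrigid}), contrary to a conjecture of Dao \cite[4.2]{Da2}. The rings are essentially of finite type over $\CC$. For $d\geq2$ they are normal, so their completions are counterexamples too.

The closest earlier example is due to Constapel \cite{Co}, who found two modules with torsion whose tensor product is torsion-free, over a one-dimensional Gorenstein domain that is not a complete intersection. The related conjecture of Huneke and Wiegand on $M\otimes_RM^*$ was recently disproved over Gorenstein domains \cite{CGI,Ph}; we do not use those constructions. Our rings have large codimension. We do not determine the least codimension of a counterexample, nor whether Conjecture \ref{conj} holds when $4\leq\dim(R)<\cod(R)$.

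Section 2 states the main vanishing theorem, deduces Theorem \ref{A}(a), and shows that the vanishing theorem is sharp. Section 3 proves it, along with Theorem \ref{A}(b). Theorem \ref{B} is proved in Section 4, which does not depend on Section 3.

\section{Statement of the main result and corollaries}

The proof of the following theorem is given in Section 3; see Theorem \ref{general}.

\begin{thm}\label{main}
Let $R$ be a local complete intersection of codimension $c$, let $M,N\in\md R$ be nonzero, and set $t=\depth_R(M\otimes_RN)$. Assume:
\begin{enumerate}[\rm(i)]
\item $\Tor_i^R(M,N)$ has finite length for all $i\geq1$.
\item If $t\leq c$, then $\Tor_i^R(M,N)=0$ for $i=1,\ldots,c-t+1$.
\end{enumerate}
Then $\Tor_i^R(M,N)=0$ for all $i\geq1$.
\end{thm}

This contains the main result \cite[2.1]{CS} of Celikbas and Sadeghi. There, $t\geq\depth_R(N)$ is assumed, and (ii) is required with $\depth_R(N)$ in place of $t$; the remaining hypotheses imply (i) by \cite[4.9]{AvBu}. The next corollary removes the condition $(S_c)$ from the theorems of Dao and Matsui quoted above.

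\begin{cor}\label{serre}
Let $R$ be a local complete intersection of codimension $c$, and let $M,N\in\md R$ be nonzero modules such that $M\otimes_RN$ satisfies $(S_{c+1})$.
\begin{enumerate}[\rm(i)]
\item If $\Tor_i^R(M,N)_\fp=0$ whenever $i\geq1$ and $\Ht\fp\leq c$, then $\Tor_i^R(M,N)=0$ for all $i\geq1$.
\item If $R_\fp$ is regular whenever $\Ht\fp\leq c$, then $\Tor_i^R(M,N)=0$ for all $i\geq1$, and both $M$ and $N$ satisfy $(S_{c+1})$.
\end{enumerate}
\end{cor}

The proof uses two known facts about nonzero modules $M,N\in\md R$.

\begin{chunk}\label{AL}
(\cite[3.1]{Au}, \cite[Corollary 2]{Li}) If $R$ is a regular local ring and $M\otimes_RN$ is torsion-free, then $\Tor_i^R(M,N)=0$ for all $i\geq1$.
\end{chunk}

\begin{chunk}\label{df}
(\cite[2.5]{HW}) If $R$ is a local complete intersection and $\Tor_i^R(M,N)=0$ for all $i\geq1$, then $\depth(M)+\depth(N)=\dim(R)+\depth(M\otimes_RN)$.
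\end{chunk}

\begin{proof}[Proof of Corollary \ref{serre} and Theorem \ref{A}(a)]
Suppose (i) fails, and choose $\fp$ minimal in the union of the supports of the modules $\Tor_i^R(M,N)$, $i\geq1$. Then $\Ht\fp>c$, so $\depth(M_\fp\otimes N_\fp)>c\geq\cod(R_\fp)$. Theorem \ref{main}, applied over $R_\fp$, gives a contradiction.

In (ii), the vanishing follows from (i) and \ref{AL}. The ring $R$ is normal, hence a domain, so the torsion-free module $M\otimes_RN$ has full support. By \ref{df}, the depths of $M_\fp$ and $N_\fp$ are then at least that of $M_\fp\otimes N_\fp$, for every $\fp$. This proves (ii), and the case $\fp=\fm$ proves Theorem \ref{A}(a).
\end{proof}

Our examples are built with Tate homology, which we now recall.

\begin{chunk}\label{tate}
Let $A$ be a Gorenstein local ring, and let $\Dsg(A)$ be the quotient of $\mathsf D^b(\md A)$ by the perfect complexes. By Buchweitz \cite{Bu}, every object of $\Dsg(A)$ is isomorphic to a maximal Cohen-Macaulay module, and $\Hom_{\Dsg(A)}(M,k[1])=\Ext^1_A(M,k)$ for every such module $M$.

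Let $N$ be maximal Cohen-Macaulay, and let $C$ be a complete resolution of $N$. Thus $C$ is an exact complex of finite free modules with $N=\coker(C_1\to C_0)$. For a bounded complex $U$ put $\tTor_j^A(U,N)=H_j(U\otimes_AC)$. This is a homological functor on $\Dsg(A)$. If $U$ is a module, it equals $\Tor_j^A(U,N)$ for $j\geq1$, and it is a submodule of $U\otimes_AN$ for $j=0$.
\end{chunk}

\begin{chunk}\label{lc}
(cf.\ \cite[3.1]{ACS}) In the situation of \ref{tate}, suppose $U\in\md A$ has finite projective dimension at every nonmaximal prime. Then
\[
\tTor_{-j}^A(U,N)\cong H^j_\fm(U\otimes_AN)\quad\text{for }0\leq j<\depth(U).
\]
Indeed, let $G$ be the complex $U\otimes N\to U\otimes C_{-1}\to U\otimes C_{-2}\to\cdots$, starting in cohomological degree zero. Its cohomology modules $\tTor_{-j}^A(U,N)$ have finite length, so they equal $H^j_\fm(G)$. Moreover $H^j_\fm(G^{\geq1})=0$ for $j\leq\depth(U)$. Now use the exact sequence $0\to G^{\geq1}\to G\to U\otimes N\to0$.
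\end{chunk}

The next example shows that the number $c-t+1$ in Theorem \ref{main} cannot be lowered, for any $c\geq1$ and $0\leq t\leq c$, even over normal domains.

\begin{eg}\label{generic}
Fix $c,e\geq1$ and set $n=c+e$. Let $X$ be the affine scheme over $\CC$ with coordinates $a_{ij}$ and $y_j$, defined by the $c$ equations $\sum_{j=1}^na_{ij}y_j=0$. The complement of $V(y)$ in $X$ is a vector bundle over $\CC^n-\{0\}$, of dimension $cn+e$, and $V(y)$ has dimension $cn$. Hence the local ring $A$ of $X$ at the origin is a complete intersection domain of codimension $c$. Its singular locus lies in $V(y)$ and has codimension at least $e$.

Put $T=A/(a)$ and $L=A/(y)$. Then $T$ is regular of dimension $n$, and $T\otimes_AL=k$. In particular $T$ has finite projective dimension at every nonmaximal prime. By \cite{AB} there is an exact sequence $0\to Y\to N\to L\to0$ with $N$ maximal Cohen-Macaulay and $\pd(Y)<\infty$. The module $Y$ is locally free outside $V(y)$, and $\pd(Y)\leq e-1$ by the depth lemma. By the acyclicity lemma, the minimal free resolution of $Y$ remains acyclic after tensoring with $T$. Therefore $\depth(T\otimes_AY)\geq n-e+1=c+1$. Since $\Tor_1^A(T,L)$ has finite length, we get an exact sequence $0\to T\otimes_AY\to T\otimes_AN\to k\to0$, which splits because $c+1\geq2$. Thus
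\begin{equation}\tag{\ref{generic}.1}
T\otimes_AN\cong k\oplus(T\otimes_AY),\qquad\depth(T\otimes_AY)\geq c+1.
\end{equation}
By \ref{lc}, $\tTor_0^A(T,N)=k$ and $\tTor_j^A(T,N)=0$ for $-c\leq j\leq-1$.

Given $0\leq t\leq c$, let $M$ be a maximal Cohen-Macaulay module isomorphic to $T[c-t+1]$ in $\Dsg(A)$. It is locally free on the punctured spectrum, and $\tTor_j^A(M,N)=0$ for $-t<j\leq c-t$. So $\Tor_i^A(M,N)=0$ for $1\leq i\leq c-t$, while $\Tor_{c-t+1}^A(M,N)=k$. The depth of $M\otimes_AN$ is at least $t$ by \ref{lc}, and at most $t$ by Theorem \ref{main}.
\end{eg}

\section{A proof of the main result}

For a complex $X$ over a local ring, put $h_j(X)=H_\fm^{-j}(X)$. We will show that the modules $h_j(M\lt N)$, for $j\geq0$, have the same rigidity as the Tor modules. The argument follows the classical one for Tor: reduction to the diagonal \cite{Au}, partial Euler characteristics \cite{Li,Ho}, descent to a hypersurface \cite{Li,Da3}, and induction on the codimension \cite{Mu}.

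\begin{chunk}\label{def}
Let $A$ be a regular local ring and $X\in\mathsf D^b(\md A)$. Consider the following conditions, for an integer $i\geq0$.
\begin{enumerate}[\rm(a)]
\item If $h_i(X)=0$, then $h_j(X)=0$ for all $j\geq i$.
\item If $h_j(X)$ has finite length for all $j>i$, then
\[
\chi_{i+1}(X):=\sum_{j>i}(-1)^{j-i-1}\ell(h_j(X))\geq0,
\]
with equality only if $h_j(X)=0$ for all $j>i$.
\end{enumerate}
We call $X$ \emph{rigid} if, for every prime $\fp$, the complex $X_\fp$ over $A_\fp$ satisfies (a) and (b) for all $i\geq0$.
\end{chunk}

\begin{chunk}\label{cone}
If $Y$ is rigid and $x\in A$, then the cone $Z$ of $x\colon Y\to Y$ is rigid.
\end{chunk}

\begin{proof}
After localizing, we may assume $x\in\fm$ and check (a) and (b) for $Z$ itself. Put $E_j=\Ext_A^{\dim A+j}(Y,A)$ and $E'_j=\Ext_A^{\dim A+j}(Z,A)$. By local duality, their Matlis duals are $h_j(Y)$ and $h_j(Z)$. Likewise, if $\dim(A/\fp)=\delta$, then the Matlis dual of $(E_j)_\fp$ over $A_\fp$ is $h_{j+\delta}(Y_\fp)$. There are exact sequences
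\begin{equation}\tag{\ref{cone}.1}
0\to E_{j-1}/xE_{j-1}\to E'_j\to(0:_{E_j}x)\to0.
\end{equation}

(a) Suppose $E'_i=0$. Then $E_{i-1}=0$ by Nakayama's lemma, and $x$ is injective on $E_i$. Let $\fp$ be a prime with $\delta=\dim(A/\fp)\geq1$. Then $h_{i-1+\delta}(Y_\fp)=0$ and $i-1+\delta\geq0$. Hence $h_{i+\delta}(Y_\fp)=0$, that is, $(E_i)_\fp=0$. So $E_i$ has finite length, and it vanishes because $x$ is injective on it. Now (a) for $Y$ gives $E_j=0$ for all $j\geq i-1$, and so $E'_j=0$ for all $j\geq i$.

(b) Suppose $E'_j$ has finite length for $j>i$. For $j\geq i$ the module $E_j/xE_j$ then has finite length, so $\dim(E_j)\leq1$. By \cite[A.2.7]{Fu},
\[
\ell(E_j/xE_j)-\ell(0:_{E_j}x)=\sum_\fp\ell\big(A/(\fp,x)\big)\,\ell\big(h_{j+1}(Y_\fp)\big),
\]
where $\fp$ runs over the finitely many nonmaximal primes in the support of $\bigoplus_{j\geq i}E_j$. Taking the alternating sum over $j\geq i$ and using (\ref{cone}.1), we obtain
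\[
\chi_{i+1}(Z)=\ell(0:_{E_i}x)+\sum_\fp\ell\big(A/(\fp,x)\big)\,\chi_{i+1}(Y_\fp).
\]
Each $\chi_{i+1}(Y_\fp)$ in this sum is positive, by (b) for $Y_\fp$. Hence $\chi_{i+1}(Z)\geq0$. If equality holds, the sum is empty and $x$ is injective on the finite length module $E_i$. Then $E_i=0$, so $E_j=0$ for $j\geq i$, and $E'_j=0$ for $j>i$.
\end{proof}

\begin{chunk}\label{diag}
Let $Q=V[\![x_1,\ldots,x_n]\!]$, where $V$ is a field or a complete discrete valuation ring, and let $M,N\in\md Q$. Then $M\lt_QN$ satisfies \ref{def}(a) and (b) for all $i\geq0$.
\end{chunk}

\begin{proof}
Set $A=V[\![x_1,\ldots,x_n,y_1,\ldots,y_n]\!]$. There are two flat maps $Q\to A$, given by $x_s\mapsto x_s$ and by $x_s\mapsto y_s$. Extend $M$ along the first and $N$ along the second, and put
\[
W(M,N)=(M\otimes_QA)\lt_A(A\otimes_QN).
\]
Tensoring this with the Koszul complex on $x_1-y_1,\ldots,x_n-y_n$ gives $M\lt_QN$. By \ref{cone}, it suffices to show that $W(M,N)$ is rigid over $A$.

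Fix a prime $\fP$ of $A$, with contractions $\fp$ and $\fq$ along the two maps, and write $w_j(M,N)=h_j(W(M,N)_\fP)$. The complex $W(M,N)_\fP$ is represented by free modules in degrees at most $\pd(M_\fp)+\pd(N_\fq)$. Therefore
\begin{equation}\tag{\ref{diag}.1}
w_j(M,N)=0\quad\text{for }j>\pd(M_\fp)+\pd(N_\fq)-\Ht\fP.
\end{equation}
The closed fiber of $Q/\fp\to A/(\fp A+\fq A)$ is a quotient of $Q/\fq$. Hence $A/(\fp A+\fq A)$ has dimension at most $\dim(Q/\fp)+\dim(Q/\fq)$. As $\dim(A)\geq2\dim(Q)-1$, this gives
\begin{equation}\tag{\ref{diag}.2}
\Ht\fP\geq\Ht(\fp A+\fq A)\geq\Ht\fp+\Ht\fq-1.
\end{equation}
It follows that $w_j(M,N)=0$ for $j\geq2$. So (b) is trivial, and for (a) we need only show that $w_1(M,N)\neq0$ implies $w_0(M,N)\neq0$.

Suppose $w_1(M,N)\neq0$. By (\ref{diag}.1) and (\ref{diag}.2), $\pd(M_\fp)=\Ht\fp$, $\pd(N_\fq)=\Ht\fq$, and $\fP$ is minimal over $\fp A+\fq A$. Let $M'=\Gamma_\fp(M)$ and $N'=\Gamma_\fq(N)$. By the Auslander-Buchsbaum formula, $M'_\fp$ and $N'_\fq$ are nonzero, $\pd(M/M')_\fp<\Ht\fp$, and $\pd(N/N')_\fq<\Ht\fq$. So (\ref{diag}.1) and (\ref{diag}.2) give $w_1(M',N/N')=0=w_1(M/M',N)$. We obtain injections
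\[
w_0(M',N')\hookrightarrow w_0(M',N)\hookrightarrow w_0(M,N).
\]
By the minimality of $\fP$, the complex $W(M',N')_\fP$ has homology of finite length. Thus $w_0(M',N')$ is its zeroth homology. This is a tensor product of two nonzero finitely generated $A_\fP$-modules, so it is nonzero.
\end{proof}

\begin{setup}
Let $Q$ be as in \ref{diag}, let $S=Q/(g)$ for a nonzero nonunit $g$, and let $R=S/(f_1,\ldots,f_r)$, where $f_1,\ldots,f_r$ is an $S$-regular sequence and $r\geq0$. Let $M,N\in\md R$ be nonzero. Assume that $\Tor_j^S(M,N)$ has finite length for $j\gg0$, and that Hochster's invariant
\[
\theta^S(M,N)=\ell(\Tor_{2j}^S(M,N))-\ell(\Tor_{2j+1}^S(M,N)),\qquad j\gg0,
\]
is zero.
\end{setup}

Recall that the modules $\Tor_j^S(M,N)$ are eventually periodic of period two. For a ring $B$ in the chain $Q\to S\to S/(f_1)\to\cdots\to R$, write $h_j^B=h_j(M\lt_BN)$. If $B=B'/(f)$ is one step of the chain, the triangle $N[1]\to B\lt_{B'}N\to N$ gives an exact sequence
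\begin{equation}\tag{$*$}
\cdots\to h_{j-1}^B\to h_j^{B'}\to h_j^B\to h_{j-2}^B\to h_{j-1}^{B'}\to\cdots.
\end{equation}

\begin{chunk}\label{window}
In the setup, let $i\geq0$. Assume that $h_j^R$ has finite length for $j>i$ and vanishes for $i-r\leq j\leq i$. Then $h_j^R=0$ for all $j>i$.
\end{chunk}

\begin{proof}
We use induction on $r$. Let $r=0$, so that $R=S$. Let $I_j$ be the image of $h_j^S\to h_{j-2}^S$ in $(*)$, and for $j>i$ put $u_j=\ell(h_{j-1}^S)-\ell(I_j)$. By $(*)$, $h_j^Q$ has finite length $u_j+u_{j+1}$ for all $j>i$.

For $j\gg0$ we have $h_j^Q=0$ and $h_j^S\cong\Tor_j^S(M,N)$. Thus $u_j=\pm\theta^S(M,N)=0$ for $j\gg0$. The alternating sum telescopes, and
\[
\chi_{i+1}(M\lt_QN)=u_{i+1}=-\ell(I_{i+1}).
\]
By \ref{diag}, $I_{i+1}=0$ and $h_j^Q=0$ for all $j>i$. Hence $h_j^S\cong I_j\subseteq h_{j-2}^S$ for all $j>i$. Since $h_i^S=0$ and $I_{i+1}=0$, all these modules vanish.

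Now let $r\geq1$, and put $R'=S/(f_1,\ldots,f_{r-1})$. By $(*)$, $h_j^{R'}$ has finite length for $j>i$ and vanishes for $i-r+1\leq j\leq i$. By induction it vanishes for $j>i$. So $h_j^R$ embeds in $h_{j-2}^R$ for $j>i$, and $h_{i-1}^R=h_i^R=0$ finishes the proof.
\end{proof}

By Cohen's structure theorem, every complete regular local ring, ramified or not, has the form $S=Q/(g)$. The conditions on $\Tor^S$ hold trivially for such a ring. Hence Theorem \ref{main} follows, after completion, from the case $r=c$ of the next theorem.

\begin{thm}\label{general}
In the setup, put $t=\depth_R(M\otimes_RN)$. Assume that $\Tor_j^R(M,N)$ has finite length for all $j\geq1$ and vanishes for $1\leq j\leq r-t+1$. Then it vanishes for all $j\geq1$.
\end{thm}

\begin{proof}
In the triangle $\tau_{\geq1}(M\lt_RN)\to M\lt_RN\to M\otimes_RN$, each homology module of the first term has finite length. Taking local cohomology gives
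\[
h_j^R\cong\begin{cases}\Tor_j^R(M,N)&\text{if }j\geq1,\\ H_\fm^{-j}(M\otimes_RN)&\text{if }j\leq0.\end{cases}
\]
Now apply \ref{window} with $i=\max\{0,r-t+1\}$.
\end{proof}

For the case $\dim(R)=\cod(R)$ we need a theorem of Brown, Miller, Thompson and Walker.

\begin{chunk}\label{theta}
(\cite{BMTW}) Let $S$ be the quotient of a regular local ring by a nonzero nonunit, and assume $S$ has an isolated singularity. If $M,N\in\md S$ and $\dim(M)+\dim(N)\leq\dim(S)$, then $\theta^S(M,N)=0$.
\end{chunk}

\begin{proof}[Proof of Theorem \ref{A}(b)]
We may assume $c\geq1$. Write $R=P/(f_1,\ldots,f_c)$, with $(P,\fn)$ equi-characteristic or unramified regular. Let $v_1,\ldots,v_c$ be indeterminates, and put
\[
P'=P[v]_{\fn P[v]},\qquad S=P'/(v_1f_1+\cdots+v_cf_c),\qquad R'=R\otimes_PP'.
\]
Then $R'=S/(f_2,\ldots,f_c)$ is a domain with an isolated singularity, and $\dim(S)=2c-1$.

The ring $S$ also has an isolated singularity. At a prime not containing some $f_i$, we can solve its equation for $v_i$, so $S$ is regular there. At a nonmaximal prime containing all the $f_i$, it is regular because its quotient $R'$ by a regular sequence is.

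Let $M'$ and $N'$ be the extensions of $M$ and $N$ to $R'$. In the Grothendieck group of $\md R'$, the class of $M'$ is an integer combination of $[R']$ and classes of modules of dimension at most $c-1$. The additive function $\theta^S(-,N')$ vanishes on $R'$ because $\pd_S(R')<\infty$, and on the other modules by \ref{theta}. Hence $\theta^S(M',N')=0$.

By \ref{AL}, $\Tor_j^{R'}(M',N')$ has finite length for $j\geq1$. We complete and apply Theorem \ref{general} with $r=c-1$ and $t=c$. By faithful flatness, $\Tor_j^R(M,N)=0$ for all $j\geq1$. Now \ref{df} shows that $M$ and $N$ are maximal Cohen-Macaulay.
\end{proof}

\section{Counterexamples}

Example \ref{generic} has a long gap in Tate homology, but over a ring of even larger dimension. We will lower the dimension while shortening the gap by only one. To do so, we replace one of the modules by a complex of finite length modules, using Thomason's localization theorem. The idea of constructing objects of finite length from that theorem comes from Roberts and Srinivas \cite{RS}.

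\begin{chunk}\label{thom}
(\cite[5.2.2, 5.2.3]{TT}, \cite[2.1]{Ne}) Let $A$ be a local ring, and let $U\in\md A$ have finite projective dimension at every nonmaximal prime. Then there are a perfect complex $P$ and a morphism $P\to U\oplus U[1]$ in $\mathsf D^b(\md A)$ which is an isomorphism on the punctured spectrum.
\end{chunk}

\begin{chunk}\label{bertini}
Let $X$ be an integral Cohen-Macaulay affine variety over $\CC$ of dimension $D$, let $o\in X$ be a closed point, and let $1\leq d\leq D$ and $s\geq1$. Let $\Sigma$ be a closed subset of dimension at most $D-d$ which contains the singular locus. Then there are functions $z_1,\ldots,z_{D-d}\in\fm_o^s$ such that $V(z)$ is integral of dimension $d$, meets $\Sigma$ in a finite set, and has finitely many singular points.

Indeed, the monomials of degrees $s$ and $s+1$, in coordinates centered at $o$, define an immersion of $X-\{o\}$ into a projective space. Take general linear combinations of them. By Bertini's theorem \cite[\S6]{Jo}, $V(z)\cap\Sigma$ is finite, and $V(z)-(\Sigma\cup\{o\})$ is smooth and irreducible of dimension $d$. Every component of $V(z)$ has dimension at least $d$. So $V(z)$ is irreducible, Cohen-Macaulay and generically reduced, hence integral.
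\end{chunk}

\begin{prop}\label{cut}
Let $A$ be the local ring of a complex variety at a closed point. Assume $A$ is a complete intersection domain whose singular locus has codimension at least $d$, where $1\leq d\leq\dim(A)$. Let $N$ be a maximal Cohen-Macaulay $A$-module, and let $\pi\colon U\to k$ be a map in $\md A$. Assume:
\begin{enumerate}[\rm(i)]
\item $U$ has finite projective dimension at every nonmaximal prime.
\item $\depth(U)\geq d+2$, and $H^j_\fm(U\otimes_AN)=0$ for $1\leq j\leq d+1$.
\end{enumerate}
Then there is an $A$-regular sequence $z$ such that $R=A/(z)$ is a $d$-dimensional domain with an isolated singularity, and there is an exact sequence $0\to k\to M\to M'\to0$ in $\md R$, with the following properties, where $\overline N=N/zN$.
\begin{enumerate}[\rm(a)]
\item $M'$, $\overline N$ and $M'\otimes_R\overline N$ are maximal Cohen-Macaulay over $R$.
\item The image of the connecting map $\Tor_1^R(M',\overline N)\to k\otimes_R\overline N=k\otimes_AN$ contains the image of $H^0_\fm(U\otimes_AN)$ under $\pi\otimes N$.
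\end{enumerate}
\end{prop}

\begin{proof}
By \ref{lc}, $\tTor_0^A(U,N)=H^0_\fm(U\otimes_AN)$, and $\tTor_j^A(U,N)=0$ for $-d-1\leq j\leq-1$.

Choose $P\to U\oplus U[1]$ as in \ref{thom}. Let $K$ be the Koszul complex on generators of $\fm$, and form a triangle $P'\to P\to P\otimes_AK$. Then $P'$ is perfect, and $P'\to P$ is an isomorphism on the punctured spectrum. Since $k\to k\otimes_AK$ is split injective, every morphism $P\to k$ extends to $P\otimes_AK$, and so vanishes on $P'$.

Let $V$ be the cone of $P'\to U\oplus U[1]$. Its homology has finite length, and $(\pi,0)\colon U\oplus U[1]\to k$ factors through a morphism $\varphi\colon V\to k$. As $V\cong U\oplus U[1]$ in $\Dsg(A)$, we have
\begin{equation}\tag{\ref{cut}.1}
\tTor_j^A(V,N)=0\quad\text{for }-d\leq j\leq-1.
\end{equation}
Moreover, the image of $\tTor_0^A(\varphi,N)$ in $k\otimes_AN$ contains that of $H^0_\fm(U\otimes_AN)$.

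By a standard application of the Artin-Rees lemma, the bounded derived category of finite length modules is equivalent to the full subcategory of $\mathsf D^b(\md A)$ of complexes with finite length homology. So we may assume that $V$ is a bounded complex of finite length modules and that $\varphi$ is a chain map. Choose $s\geq1$ with $\fm^sV=0$, and choose $z$ in $\fm^s$ by \ref{bertini}. Then $R=A/(z)$ is as required, and $\varphi$ is a map of complexes of $R$-modules.

The $R$-module $\overline N$ is maximal Cohen-Macaulay. If $C$ is a complete resolution of $N$, then $C/zC$ is a complete resolution of $\overline N$ over $R$, and $V\otimes_R(C/zC)=V\otimes_AC$. The same holds with $k$ in place of $V$. Hence
\[
\tTor_j^R(V,\overline N)=\tTor_j^A(V,N)\quad\text{and}\quad\tTor_j^R(\varphi,\overline N)=\tTor_j^A(\varphi,N).
\]

Let $M'$ be a nonzero maximal Cohen-Macaulay $R$-module isomorphic to $V[1]$ in $\Dsg(R)$. By (\ref{cut}.1), $\tTor_j^R(M',\overline N)=0$ for $-d<j\leq0$. Since $R$ has an isolated singularity, \ref{lc} shows that $M'\otimes_R\overline N$ has depth $d$. This proves (a).

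By \ref{tate}, the morphism $\varphi[1]\colon M'\to k[1]$ in $\Dsg(R)$ is the class of an extension $0\to k\to M\to M'\to0$. Up to sign, its connecting map is $\tTor_0^R(\varphi,\overline N)$ followed by the inclusion $\tTor_0^R(k,\overline N)\subseteq k\otimes_R\overline N$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(b)]
Take $A$, $N$ and $U=T$ from Example \ref{generic}, with $c=d+1$ and $e=d$, and let $\pi\colon T\to k$ be the residue map. By (\ref{generic}.1), the hypotheses of Proposition \ref{cut} hold, and $H^0_\fm(T\otimes_AN)$ is a nonzero direct summand of $T\otimes_AN$. Its image in $k\otimes_AN$ is therefore nonzero. Hence $\Tor_1^R(M',\overline N)\neq0$, and $M'$ and $\overline N$ are the required modules.
\end{proof}

\begin{chunk}\label{nonrigid}
Take $d=1$ in this proof, and let $N'$ be the cokernel of $C_0/zC_0\to C_{-1}/zC_{-1}$. Then $\Tor_1^R(M',N')=\tTor_0^R(M',\overline N)=0$, while $\Tor_2^R(M',N')=\Tor_1^R(M',\overline N)\neq0$. So Tor-rigidity fails over a one-dimensional complete intersection domain.
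\end{chunk}

To obtain a factor of depth zero, we need the connecting map in Proposition \ref{cut} to be surjective. The next example achieves this.

\begin{eg}\label{nine}
Let $\mathcal P$ be the set of squarefree monomials of degree five in $x_1,\ldots,x_9$, together with those of degree five in $y_1,\ldots,y_9$. Introduce $\nu=9|\mathcal P|$ further variables $a_{ip}$. Let $X\subseteq\CC^{18+\nu}$ be defined by the nine polynomials
\[
f_i=x_iy_i-\sum_{p\in\mathcal P}a_{ip}\,p,\qquad i=1,\ldots,9.
\]
Let $A$ be the local ring of $X$ at the origin, and put $J=\mathcal PA$ and $N=\Hom_A(J,A)$.

Let $\Lambda\subset\CC^9$ be the space of vectors $(q(1),\ldots,q(9))$, where $q$ is a polynomial of degree at most four. It has dimension five, and each nonzero vector in it has at least five nonzero coordinates. Let $T_+$ and $T_-$ be the quotients of $A$ corresponding to the linear subspaces
\[
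\{a=0,\ y=0,\ x\in\Lambda\}\quad\text{and}\quad\{a=0,\ x=0,\ y\in\Lambda\}
\]
of $X$. Both subspaces meet $V(\mathcal P)$ only at the origin. Put $U=T_+\oplus T_-$, and let $\pi\colon U\to k$ be the sum of the residue maps.

We claim that \emph{the hypotheses of Proposition \ref{cut} hold for $d=1,2,3$, and $H^0_\fm(U\otimes_AN)$ maps onto $k\otimes_AN$.}
\end{eg}

\begin{proof}
\emph{Step 1: the ring.} Outside $V(\mathcal P)$, the scheme $X$ is a bundle of affine spaces over an open subset of $\CC^{18}$. So it is smooth and irreducible there, of dimension $9+\nu$. On $X\cap V(\mathcal P)$ the coordinates $a$ are arbitrary, and the vectors $x$ and $y$ have disjoint supports, of sizes $u\leq4$ and $v\leq4$. This locus has dimension $8+\nu$. Hence $X$ is an integral complete intersection. Also \ref{cut}(i) holds, since $A$ is regular at the nonmaximal primes in the support of $U$.

Fix such a pair $(x,y)$, and let $W$ be the span of the differentials $dp$, $p\in\mathcal P$, at this point. As $a$ varies, the nine rows $df_i$ of the Jacobian matrix range independently over the affine spaces $d(x_iy_i)+W$.
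\begin{itemize}
\item Suppose $u=v=4$. Then $W$ is spanned by the differentials of the ten vanishing coordinates, and it contains every $d(x_iy_i)$. The rows form an arbitrary $9\times10$ matrix. They are dependent for $a$ in a set of codimension two.
\item Suppose $u=4$ and $v=3$; the opposite case is symmetric. Then $W$ is spanned by the five $dx_j$ with $x_j=0$. The four rows with $x_i\neq0$ are independent modulo $W$, and the other five are arbitrary vectors of $W$. The rows are dependent for $a$ in a set of codimension one.
\end{itemize}
The pairs $(x,y)$ with given $u$ and $v$ form a set of dimension $u+v$, and in all other cases $u+v\leq6$. So the singular locus of $X$ has dimension at most $6+\nu$, that is, codimension at least three.

\emph{Step 2: the module $N$.} Put $A_0=A/(a)$. This is the localization of $\CC[x,y]/(x_1y_1,\ldots,x_9y_9)$ at the origin. Let $I_x$ and $I_y$ be its ideals generated by the $x$-monomials and the $y$-monomials in $\mathcal P$. Any two five-element subsets of $\{1,\ldots,9\}$ meet, so $I_x\cap I_y=0$ and $JA_0=I_x\oplus I_y$.

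Filter $I_x$ by the ideals generated by the squarefree $x$-monomials of degrees $5,\ldots,9$. The successive quotients are direct sums of modules
\[
A_0/(y_i,\,x_j: i\in\sigma,\ j\notin\sigma),\qquad\sigma\subseteq\{1,\ldots,9\},
\]
each of which is regular of dimension nine. Thus $I_x$, and likewise $I_y$, has depth nine, and $A_0/JA_0$ has depth at least eight. The ring $A/J$ is obtained from $A_0/JA_0$ by adjoining the variables $a$ and localizing. So $\depth(A/J)\geq8+\nu=\dim(A)-1$. Therefore $J$ and its dual $N$ are maximal Cohen-Macaulay.

\emph{Step 3: the tensor products.} Let $\iota\in N$ be the inclusion $J\subset A$; it is a basis of $N$ outside $V(J)$. So the map $T_\pm\to T_\pm\otimes_AN$, $1\mapsto1\otimes\iota$, is an isomorphism on the punctured spectrum. As $\depth(T_\pm)=5\geq2$, it is split injective. Thus
\[
T_\pm\otimes_AN=T_\pm\oplus H^0_\fm(T_\pm\otimes_AN),
\]
and \ref{cut}(ii) holds for $d\leq3$. Projection to the first summand gives a map $\rho_\pm\colon N\to T_\pm$ with $\rho_\pm(\iota)=1$. The image of $H^0_\fm(T_\pm\otimes_AN)$ in $k\otimes_AN$ is the kernel of the induced linear form $\overline\rho_\pm\colon k\otimes_AN\to k$. It remains to show that these two hyperplanes are distinct, for then they span $k\otimes_AN$.

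For $\psi\in N$ and $p\in J$ we have $p\psi=\psi(p)\iota$. Hence
\begin{equation}\tag{\ref{nine}.1}
p\,\rho_\pm(\psi)=\psi(p)\quad\text{in }T_\pm.
\end{equation}
Since $J$ is maximal Cohen-Macaulay and the ideal $(a)$ has finite projective dimension, $\Ext^1_A(J,(a))=0$. So the composite $J\to I_x\oplus I_y\to I_x\subset A_0$ lifts to an element $\varepsilon\in N$. Apply (\ref{nine}.1) to $\varepsilon$ and an $x$-monomial in $\mathcal P$ which is nonzero in the domain $T_+$. This gives $\rho_+(\varepsilon)=1$. A $y$-monomial in $\mathcal P$ which is nonzero in $T_-$ gives $\rho_-(\varepsilon)=0$. Thus $\varepsilon$ lies in the kernel of $\overline\rho_-$ but not in that of $\overline\rho_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(a)]
Apply Proposition \ref{cut} to Example \ref{nine}. We obtain a $d$-dimensional complete intersection domain $R_1$ with an isolated singularity, a nonzero $R_1$-module $N_1$, and an exact sequence $0\to k\to M_1\to M_1'\to0$. Here $M_1'$, $N_1$ and $M_1'\otimes N_1$ are maximal Cohen-Macaulay, and the connecting map to $k\otimes N_1$ is surjective. Hence
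\[
E:=M_1\otimes_{R_1}N_1\cong M_1'\otimes_{R_1}N_1
\]
is maximal Cohen-Macaulay, although $M_1$ has depth zero.

We now make the example symmetric. Write $R_1$ as the local ring at a point $o$ of an integral affine local complete intersection $X_1$ which is smooth outside $o$. Let $B$ be the local ring of $X_1\times X_1$ at $(o,o)$. For $R_1$-modules $F$ and $G$, let $F\boxtimes G$ be the $B$-module obtained by localizing $F\otimes_\CC G$. This operation is exact, and $F\boxtimes G$ is maximal Cohen-Macaulay if $F$ and $G$ are.

Apply \ref{bertini} to $X_1\times X_1$ and $\Sigma=(\{o\}\times X_1)\cup(X_1\times\{o\})$. This gives a $B$-regular sequence $z$ of length $d$ such that $R=B/(z)$ is a $d$-dimensional complete intersection domain with an isolated singularity. Put
\[
M=(M_1\boxtimes N_1)\otimes_BR,\qquad N=(N_1\boxtimes M_1)\otimes_BR.
\]
Then $M\otimes_RN\cong(E\boxtimes E)\otimes_BR$ is maximal Cohen-Macaulay over $R$.

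The sequence $z$ is regular on $M_1'\boxtimes N_1$. Therefore $(k\boxtimes N_1)\otimes_BR$ embeds in $M$. This submodule is nonzero, and it has finite length because $V(z)\cap\Sigma$ is finite. So $\depth(M)=0$, and in the same way $\depth(N)=0$.
\end{proof}

\end{document}
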